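\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\sffamily Bethe vectors of open spin chains\\[1ex]
from residues of the transfer matrix}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
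We give a short proof of the nested Bethe ansatz of Belliard and Ragoucy for
open chains based on ${\cal Y}(gl(m|n))$ and $\wh{\cal U}_q(gl(m|n))$, with
arbitrary highest weight representations. One site of spin zero is added to
the chain for each Bethe root. The Bethe vector is then produced by residues
of the enlarged transfer matrix, and it is an eigenvector because transfer
matrices commute. No unwanted terms have to be computed. We recover the
eigenvalues, the Bethe equations and the supertrace formula. The proof applies
to all diagonal boundary matrices, which settles a conjecture of these authors.
\end{abstract}

\begin{center} MSC: 81R50, 17B37, 82B23 \end{center}

\section{Introduction}

Integrable open spin chains are built from the reflection equation of
Cherednik \cite{Ch} and Sklyanin \cite{S}. When the boundary matrices
$K^\pm(u)$ are diagonal, eigenvectors can be sought by the nested Bethe ansatz
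\cite{KR}. For vector representations this was done by de Vega and
Gonz\'alez-Ruiz \cite{DG2}, who allowed all diagonal boundaries, and in the
graded case by Yue, Fan and Hou \cite{YFH}. Eigenvalues for other
representations were obtained by the analytical Bethe ansatz, see \cite{RS}.

Belliard and Ragoucy \cite{BR} constructed the eigenvectors for arbitrary
representations of the (super) Yangians and quantum affine (super)algebras of
type $gl$, and expressed them by a supertrace formula modelled on \cite{TV}.
They allow any diagonal $K^-$, but require the first diagonal block of $K^+$
to have size $a_+\le1$. They conjecture that this restriction can be removed
\cite[Remark 7.1]{BR}. A detailed account for ${\cal Y}(gl(n))$ was given by
Gerrard and Regelskis \cite[Section 4]{GR}.

These proofs move the diagonal entries of the monodromy matrix through the
creation operators, collect the unwanted terms and cancel them. In \cite{BR}
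the nesting and the highest weights also call for quotients of the reflection
algebra, quantum determinants and the Berezinian. We replace all this by two
observations.

The first concerns the representation of spin zero by functions on a chart of
projective space. It contains the constants as a trivial subrepresentation.
Add such a site to the chain at each Bethe root. The residue of the transfer
matrix at that root commutes with the transfer matrix, and it kills every
state in which the new site is constant. These two facts produce an
eigenvector of the original chain (lemma \ref{lem:res}). A degree count shows
that it is the usual Bethe vector.

The second is that one matrix element of the RTT relation shows how a chain
reduces to a chain of lower rank (lemma \ref{lem:red}). It gives both the
nesting and the highest weights.

Apart from the basic properties of the $R$-matrix, we quote only Sklyanin's
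construction of commuting transfer matrices. No lemma of \cite{BR} is used.
The outcome is theorems \ref{th:main} and \ref{th:trace}, which hold for every
$a_+$.

Several ingredients have precedents. Inserting auxiliary modules at the Bethe
roots is the idea of Feigin, Frenkel and Reshetikhin for the Gaudin model
\cite{FFR}, where Wakimoto modules are used. Maillet and Niccoli \cite{MaNi}
generate bases by acting with transfer matrices at the inhomogeneities. Our
Lax operator is the Holstein--Primakoff one (see \cite{Ts} for the $q$-deformed
graded case), which we obtain by fusion \cite{KRS}. The reduced matrix $\wh D$
and the nested transfer matrix are those of \cite{S,DG2,BR}. The highest
weights were computed by other methods in \cite{MR,RS,BR,Lu}. We know of no
earlier derivation of the Bethe ansatz from lemma \ref{lem:res}.

Sections \ref{sec:not} and \ref{sec:alg} fix the notation and describe the
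reduction of the rank. Section \ref{sec:hw} computes the highest weights and
constructs the site of spin zero. Section \ref{sec:ABA} contains the residue
argument, and section \ref{sec:NBA} applies it level by level. The supertrace
formula is derived in section \ref{sec:BV}.

\section{Notations\label{sec:not}}

\subsection{Graded auxiliary spaces}

Let $N=m+n$ and $V=\CC^{m|n}$, with basis $e_1,\dots,e_N$. The vector $e_i$
has parity $[i]$, and $s_i=(-1)^{[i]}$. The parities may come in any order.
Tensor products are graded, all matrices are even, and subscripts indicate the
factors on which a matrix acts. We write $E_{ij}$ for the matrix units, $P$ for
the graded flip and $\str$ for the supertrace.

Let $V_k$ be the span of $e_k,\dots,e_N$, and $V'=V_2$. According to
$V=\CC e_1\oplus V'$, an operator on $V\otimes W$ has four blocks,
\[
X=\begin{pmatrix}X^{11}&X^{1\bullet}\\ X^{\bullet1}&X'\end{pmatrix}.
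\]
We call $X'$ the \emph{corner} of $X$.

\subsection{Spectral parameters}

Spectral parameters are additive. Put $\gamma=0$ and $\sh x=x$ for the Yangian,
and $\gamma=1$ and $\sh x=\sinh x$ for the quantum affine algebra. Fix $\eta$
with $\sh\eta\ne0$, and set
\[
q=e^{\gamma\eta},\qquad \eta_i=s_i\eta,\qquad
\rho_k=\rho_0+\eta_1+\dots+\eta_k .
\]
The physical chain has $\rho_0=0$. We leave $\rho_0$ free because the nesting
changes it. Define
\begin{gather*}
f(x)=\frac{\sh{x+\eta}}{\sh x},\qquad f_i(x)=\frac{\sh{x+\eta_i}}{\sh x},\qquad
g^\pm(x)=\frac{\sh\eta\, e^{\pm\gamma x}}{\sh x},\\
\delta_k(u)=e^{-\gamma\rho_k}\sh{2u+\rho_k},\qquad
\psi_k=1-\frac{\delta_{k-1}}{\delta_k},\qquad
m_k=e^{\gamma(\rho_N-\rho_k-\rho_{k-1})}.
\end{gather*}
A function $h(u)=\theta'+\theta\,e^{\gamma u}\sh u$, with $\theta,\theta'$
constant, will be called \emph{affine}. One has
\begin{equation}\label{eq:delta}
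\delta_k-\delta_{k-1}=\sh\eta\, e^{-\gamma(2u+\rho_N)}s_km_k,\qquad
h(u)-h(-u-\rho_k)=\theta\,\delta_k(u),
\end{equation}
and, when $e_1$ is even,
\begin{equation}\label{eq:psi}
\psi_1(u)=\frac{g^-(2u+\rho_0)}{f(2u+\rho_0)}=q\,g^-(2u+\rho_1).
\end{equation}

\subsection{$R$-matrices}

The $R$-matrix is
\[
R(x)=\sum_i f_i(x)\,E_{ii}\otimes E_{ii}+\sum_{i\ne j}\Big(E_{ii}\otimes E_{jj}
+s_j\,g^{\sgn(j-i)}(x)\,E_{ij}\otimes E_{ji}\Big).
\]
It obeys the Yang--Baxter equation and the unitarity relation
$R_{12}(x)R_{21}(-x)=f(x)f(-x)$. Its residue at $x=0$ is $\sh\eta P$, and
$R_{21}$ is obtained from $R_{12}$ by exchanging $g^+$ and $g^-$. The subspace
$V_k\otimes V_k$ is an invariant direct summand, on which $R$ is the $R$-matrix
of $V_k$. We use the same letter for this restriction. If $e_1$ is even and
$y\in V'$, then
\begin{equation}\label{eq:R1}
R(x)\,e_1\otimes e_1=f(x)\,e_1\otimes e_1,\qquad
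R(x)\,e_1\otimes y=e_1\otimes y+g^-(x)\,y\otimes e_1 .
\end{equation}

\begin{rmk}\label{rmk:parity}\rm
Reverse all the parities in $V$ and replace $\eta$ by $-\eta$. The superalgebra
$\End V$, the matrix $R$ and the quantities $\eta_i,\rho_k,\psi_k,m_k$ do not
change. The supertrace changes sign, and the basis vectors of tensor products
are rescaled by signs. So in proving a statement about one step of the nesting
we may, and always do, assume that $e_1$ is even.
\end{rmk}

\section{Algebraic structures\label{sec:alg}}

\subsection{FRT formalism}

A \emph{monodromy matrix} on a superspace $W$ is a meromorphic, generically
invertible function $T(u)\in\End(V\otimes W)$ such that
\begin{equation}\label{eq:RTT}
R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v).
\end{equation}
We write $\bar T(u)=T(u)^{-1}$. If $\dim W=\infty$, meromorphic means that each
vector is sent to a meromorphic function with values in a finite dimensional
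subspace, and we require this of $\bar T$ too. A product of monodromy matrices
acting on different spaces is a monodromy matrix on their tensor product.

\subsection{Reflection algebra and $K(u)$ matrices}

Take nonzero affine functions $h_\pm$ and integers $0\le a_\pm\le N$. The
diagonal boundary matrices $K^\pm(u)$ have entries
\begin{equation}\label{eq:K}
\kappa_k^-=\begin{cases}h_-(u)& k\le a_-\\ h_-(-u-\rho_0)& k>a_-\end{cases}
\qquad\quad
\kappa_k^+=\begin{cases}m_k\,h_+(-u-\rho_N)& k\le a_+\\
m_k\,h_+(u)& k>a_+ .\end{cases}
\end{equation}
By an \emph{open chain} on $W$ we mean a matrix
\[
D(u)=\phi(u)\,T(u)\,K^-(u)\,\bar T(-u-\rho_0),
\]
where $T$ is a monodromy matrix and $\phi$ is a scalar meromorphic function.
Its transfer matrix is $t(u)=\str\big(K^+(u)D(u)\big)$. Sklyanin's theorem
states that, for every open chain,
\begin{gather}
R_{12}(u-v)D_1(u)R_{21}(u+v+\rho_0)D_2(v)
=D_2(v)R_{12}(u+v+\rho_0)D_1(u)R_{21}(u-v),\label{eq:RE}\\
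t(u)\,t(v)=t(v)\,t(u).\label{eq:comm}
\end{gather}
See \cite{S,MN,DG1}, and \cite{BGZZ,YFH,Ko} for the graded case. These are
algebraic consequences of (\ref{eq:RTT}), so they hold whatever the dimension
of $W$. A translation of $u$ reduces them to the case $\rho_0=0$.

All these definitions apply to $V_k$ in place of $V$, with indices starting at
$k$ and with $\rho_{k-1}$ in the role of $\rho_0$. The restriction of $K^+$ to
$V_k$ is again of the form (\ref{eq:K}).

Put
\[
A=D^{11},\qquad B=D^{1\bullet},\qquad \wh D=D'-\psi_1A .
\]
We call $\wh D$ the \emph{reduction} of $D$, and define $\wh K^-$ in the same
way. The block of (\ref{eq:RE}) from $V'\otimes V'$ to $e_1\otimes e_1$ reads,
for $e_1$ even,
\begin{equation}\label{eq:BB}
f(u-v)\,B_1(u)B_2(v)=B_2(v)B_1(u)\,R_{21}(u-v).
\end{equation}
This is the only exchange relation among the entries of $D$ that we need.

The transfer matrix splits as
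\begin{equation}\label{eq:split}
t=\alpha_1A+\str\big(K^{+\prime}\wh D\big),\qquad\text{where}\quad
\alpha_k=s_k\kappa_k^++\psi_k\sum_{j>k}s_j\kappa_j^+ .
\end{equation}
By the first identity in (\ref{eq:delta}),
$s_km_k+\psi_k\sum_{k<j\le l}s_jm_j=s_km_k\delta_l/\delta_k$ for $l\ge k$. By
the second, $\kappa^+_j/m_j$ is $h_+(u)-\theta\delta_N$ for $j\le a_+$. Taking
$l=N$ and $l=a_+$ gives
\begin{equation}\label{eq:alpha}
\alpha_k=s_km_k\,\frac{\delta_N}{\delta_k}\,b_k^+,\qquad
b_k^+(u)=\begin{cases}h_+(-u-\rho_{a_+})&k\le a_+\\ h_+(u)&k>a_+ .\end{cases}
\end{equation}

\subsection{Reduction of the rank}

For a nonzero scalar function $\lambda$, the \emph{vacuum space} of $T$ with
eigenvalue $\lambda$ is
\[
W^0=\{\xi\in W:\ T(u)\,e_1\otimes\xi=\lambda(u)\,e_1\otimes\xi
\ \text{ for all }u\}.
\]
On $W^0$ the operator $A(u)$ is the scalar
$\phi(u)\kappa^-_1(u)\lambda(u)/\lambda(-u-\rho_0)$.

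\begin{lemma}\label{lem:red}
The corner $\bar T'$ preserves $V'\otimes W^0$, and on this space
\begin{gather}
T'(w-\eta_1)\,\bar T'(w)=\lambda(w-\eta_1)/\lambda(w),\label{eq:inv}\\
\wh D(u)=\phi(u)\,T'(u)\,\wh K^-(u)\,\bar T'(-u-\rho_0).\label{eq:red}
\end{gather}
If $\dim W<\infty$, then $T'$ is a monodromy matrix and $\wh D$ is an open
chain on $W^0$, with auxiliary space $V'$.
\end{lemma}

\prf
Write (\ref{eq:RTT}) as
$\bar T_2(w)R_{12}(x)T_1(u)=T_1(u)R_{12}(x)\bar T_2(w)$, with $x=u-w$. Apply it
to $e_1\otimes\xi$, where $\xi\in V'\otimes W^0$, and use (\ref{eq:R1}). The
components with second factor in $V'$ give
\[
\lambda(u)\,e_1\otimes\bar T'(w)\xi=T_1(u)\big(e_1\otimes\bar T'(w)\xi\big).
\]
Thus $\bar T'$ preserves $V'\otimes W^0$. The components in
$V'\otimes e_1\otimes W$ give
\begin{equation}\label{eq:key}
g^-(x)\,\frac{\lambda(u)}{\lambda(w)}\,\xi
=f(x)\,T^{\bullet1}(u)\bar T^{1\bullet}(w)\,\xi+g^-(x)\,T'(u)\bar T'(w)\,\xi .
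\end{equation}
At $x=-\eta$ this is (\ref{eq:inv}). At $w=-u-\rho_0$ we use it to eliminate
the last term of
$D'=\phi\,(T'K^{-\prime}\bar T'+\kappa^-_1T^{\bullet1}\bar T^{1\bullet})$.
By (\ref{eq:psi}), the result is (\ref{eq:red}).

Let $\dim W<\infty$. By (\ref{eq:inv}), $\bar T'(w)$ is generically injective
on $V'\otimes W^0$, hence bijective. So $T'$ also preserves this space, and
$\bar T'(-u-\rho_0)$ is a scalar multiple of $T'(-u-\rho_1)^{-1}$ there. The
RTT relation for $T'$ is the $V'\otimes V'$ block of (\ref{eq:RTT}).

It remains to look at $\wh K^-$. If $a_-=0$, then $K^-$ is scalar and
$\wh K^-=(\delta_0/\delta_1)K^{-\prime}$. If $a_-\ge1$, write
$K^-=h_-(u)-\theta\delta_0\Pi$, where $\Pi$ projects on the indices larger than
$a_-$. Then
\begin{equation}\label{eq:Khat}
\wh K^-=\frac{\delta_0}{\delta_1}\,\big(h_-(u)-\theta\delta_1\Pi'\big),
\end{equation}
a multiple of the matrix (\ref{eq:K}) for $V'$, with the same $h_-$.
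\finprf

Next we add a site. Let $L$ be a monodromy matrix on $U$, with vacuum space
$U^0$ and eigenvalue $\mu$. Then $L(u)D(u)\bar L(-u-\rho_0)$ is an open chain
on $U\otimes W$, with monodromy matrix $LT$.

\begin{lemma}\label{lem:site}
The space $U^0\otimes W^0$ lies in the vacuum space of $LT$. On it, the first
entry and the reduction of the new chain are
\[
\frac{\mu(u)}{\mu(-u-\rho_0)}\,A(u)\qquad\text{and}\qquad
L'(u)\,\wh D(u)\,\bar L'(-u-\rho_0).
\]
\end{lemma}

\prf
The claims about the vacuum space and the first entry are immediate. Since
$\bar T^{\bullet1}$ kills $W^0$ and $L^{\bullet1}$ kills $U^0$, we have
$(\bar T\bar L)'=\bar T'\bar L'$ and $(LT)'=L'T'$ on
$V'\otimes U^0\otimes W^0$. Now apply (\ref{eq:red}) to $LT$ and to $T$.
\finprf

\section{Highest weight representations\label{sec:hw}}

\subsection{Finite dimensional representations\label{sec:phys}}

The physical chain is $D(u)=T(u)K^-(u)\bar T(-u)$, on a finite dimensional
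space $W$ with a homogeneous vector $\Omega\ne0$ such that the entries of $T$
satisfy
\[
t_{ij}(u)\,\Omega=0\quad(i>j),\qquad t_{ii}(u)\,\Omega=\lambda_i(u)\,\Omega .
\]
This covers the representations of \cite{BR}, in particular all tensor products
of finite dimensional irreducible evaluation representations. The space $W$
need not be irreducible.

Put $D^{(1)}=D$, and let $D^{(k+1)}$ be the reduction of $D^{(k)}$, formed with
$\psi_k$. Let $T^{(k)}$ be the $V_k$ block of $T$. Put $W_1=W$, and let
$W_{k+1}\subset W_k$ be the vacuum space of $T^{(k)}$ with eigenvalue
$\lambda_k$. Each $W_k$ contains $\Omega$.

\begin{lemma}\label{lem:hw}
The matrix $D^{(k)}$ is an open chain on $W_k$, with auxiliary space $V_k$. Its
first entry acts on $W_{k+1}$ as the scalar
\[
A^{(k)}(u)=\frac{\delta_0(u)}{\delta_{k-1}(u)}\,b_k^-(u)\,
\lambda_k(u)\,\lambda'_k(-u),
\]
where
\[
b^-_k(u)=\begin{cases}h_-(u)&k\le a_-\\ h_-(-u-\rho_{a_-})&k>a_-\end{cases}
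\qquad
\lambda'_k(w)=\frac1{\lambda_k(w-\rho_{k-1})}
\prod_{l<k}\frac{\lambda_l(w-\rho_l)}{\lambda_l(w-\rho_{l-1})}.
\]
\end{lemma}

\prf
Applying lemma \ref{lem:red} $k-1$ times gives, on $V_k\otimes W_k$,
\[
D^{(k)}(u)=\prod_{l<k}\frac{\lambda_l(-u-\rho_l)}{\lambda_l(-u-\rho_{l-1})}\;
T^{(k)}(u)\,K^{(k)}(u)\,T^{(k)}(-u-\rho_{k-1})^{-1}.
\]
Here $K^{(k)}$ is $K^-$ reduced $k-1$ times. By (\ref{eq:Khat}) and the scalar
case, its first entry is $b^-_k\delta_0/\delta_{k-1}$.
\finprf

\subsection{A site of spin zero}

Let $e_1$ be even. Give $e_1$ degree $0$ and $V'$ degree $1$.

\begin{lemma}\label{lem:M}
There is a superspace $\cM=\bigoplus_{d\ge0}\cM_d$, with $\dim\cM_d<\infty$,
$\cM_0=\CC$ and $\cM_1=V'$, and a monodromy matrix $L(x)$ on $\cM$, such that
$L(x)$ and $\wt L(x)=L(\eta-x)^{-1}$ have the following properties.
\begin{enumerate}
\item[(i)] They preserve the total degree in $V\otimes\cM$ and are regular
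where $\sh x\neq0$.
\item[(ii)] They are the identity on $V\otimes\cM_0$.
\item[(iii)] Their corners on $V'\otimes\cM_1$ are $R_{12}(x)$ and $R_{21}(x)$
respectively, and for $y\in\cM_1$,
\begin{align*}
L(x)\,e_1\otimes y&=f(-x)\,e_1\otimes y+g^-(x)\,y\otimes1,\\
\wt L(x)\,e_1\otimes y&=f(-x)\,e_1\otimes y+q^{-1}g^+(x)\,y\otimes1 .
\end{align*}
\end{enumerate}
\end{lemma}

For the Yangian, $\cM$ is the space of polynomials in $z_2/z_1,\dots,z_N/z_1$,
and $L(x)=\wt L(x)=1+\frac\eta x\sum s_jE_{ij}\otimes z_j\partial_i$. The proof
covers both cases.

\medskip
\prf
Let $\cS$ be the algebra generated by $z_1,\dots,z_N$, with $z_i$ of parity
$[i]$, subject to $z_jz_i=(-1)^{[i][j]}q\,z_iz_j$ for $i<j$ and $z_i^2=0$ for
odd $i$. Ordered monomials form a basis. For $i\ne j$ and a monomial $w$, put
\[
\epsilon_{ji}(z_iw)=\frac{\sh{n_i\eta}}{\sh\eta}\,z_jw,\qquad
\tilde\epsilon_{ji}(wz_i)=(-1)^{([i]+[j])[w]}\,
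\frac{\sh{n_i\eta}}{\sh\eta}\,wz_j ,
\]
where $n_i$ is the degree in $z_i$ of the argument. Both operators vanish when
$n_i=0$. Define
\begin{equation}\label{eq:L}
L(x)=\sum_iE_{ii}\otimes\frac{\sh{x+n_i\eta_i}}{\sh x}
+\sum_{i\ne j}s_j\,g^{\sgn(j-i)}(x)\,E_{ij}\otimes\epsilon_{ji},
\end{equation}
and define $\wt L(x)$ by the same formula with $g^{\sgn(i-j)}$ and
$\tilde\epsilon_{ji}$. The identities to be proved are continuous in $\eta$, so
we may take $\eta$ generic.

The part of $\cS$ of degree $r$ is the quotient of $V^{\otimes r}$ by the images
of the $R_{k+1,k}(-\eta)$. By the Yang--Baxter equation, the products
\[
R_{0r}(x+(r-1)\eta)\cdots R_{01}(x)\qquad\text{and}\qquad
R_{10}(x+(r-1)\eta)\cdots R_{r0}(x)
\]
pass to this quotient. They are equal there to $L(x)$ and $\wt L(x)$. To see
this, apply the $(i,j)$ entry of the first product to $z_i^{\,p}w$, where $w$
does not contain $z_i$. The auxiliary index must be $i$ after the first $p$
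letters, and it then crosses $w$ with weight $1$. For $i=j$ the result is the
factor $\prod_{k<p}f_i(x+k\eta)=\sh{x+p\eta_i}/\sh x$. For $i\ne j$, put
$\pm=\sgn(j-i)$. Exactly one of the $p$ letters is turned into $z_j$, and moving
it to the front gives $z_jz_i^{\,p-1}w$ with coefficient
\[
s_j\sum_{k=0}^{p-1}q^{\mp k}\,g^\pm(x+k\eta)\,
\frac{\sh{x+p\eta}}{\sh{x+(k+1)\eta}}
=s_j\,g^\pm(x)\,\frac{\sh{p\eta}}{\sh\eta},
\]
since the sum telescopes. This is (\ref{eq:L}). The second product is treated in
the same way, from the right, on $wz_i^{\,p}$.

Hence $L$ satisfies (\ref{eq:RTT}), and unitarity gives, in degree $r$,
\begin{equation}\label{eq:LL}
L(\eta-r\eta-x)\,\wt L(x)=\frac{\sh{x+r\eta}\sh{x-\eta}}{\sh x\sh{x+(r-1)\eta}} .
\end{equation}
In the basis of ordered monomials, the entries of $L$ and $\wt L$ are
polynomials in $n_1$ (for $\gamma=0$) or in $q^{\pm n_1}$ (for $\gamma=1$). So
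(\ref{eq:RTT}) and (\ref{eq:LL}) remain true when negative powers of $z_1$ are
allowed. Let $\cM$ be the part with $r=0$, graded by $d=-n_1$, and identify
$z_jz_1^{-1}$ with $e_j\in V'$. The right side of (\ref{eq:LL}) is now $1$.
Properties (i)--(iii) are read from (\ref{eq:L}), using
$z_jz_1^{-1}=q^{-1}z_1^{-1}z_j$ for $\wt L$.
\finprf

\section{Algebraic Bethe ansatz from commutativity\label{sec:ABA}}

The following lemma takes the place of the cancellation of unwanted terms.

\begin{lemma}\label{lem:res}
Let $t(u)$ be a meromorphic family of commuting operators. Let $U_1,\dots,U_M$
be invariant subspaces such that $t(u)$ restricted to $U_j$ is regular at
$u=v_j$, and put $H_j=\Res_{u=v_j}t(u)$. Suppose that
\begin{equation}\label{eq:mod}
t(u)F\equiv\Gamma(u)F\quad\bmod\ U_1+\dots+U_M ,
\end{equation}
where the scalar function $\Gamma$ is regular at $v_1,\dots,v_M$. Then
$\Psi=H_M\cdots H_1F$ lies in $U_1\cap\dots\cap U_M$, and
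$t(u)\Psi=\Gamma(u)\Psi$.
\end{lemma}

\prf
The $H_j$ commute with each other and with $t(u)$, they preserve every $U_l$,
and $H_jU_j=0$. So their product kills $\sum_l U_l$. Applying it to
(\ref{eq:mod}) gives $t(u)\Psi=\Gamma(u)\Psi$.

The residue of (\ref{eq:mod}) at $v_j$ shows that $H_jF\in\sum_lU_l$. The
product of the other $H_l$ kills each $U_l$ with $l\ne j$ and preserves $U_j$.
Hence $\Psi\in U_j$.
\finprf

As an illustration, take $N=2$ and one Bethe root $v$, and add one site $\cM$.
The original chain is the invariant subspace $\cM_0\otimes W$, which the residue
$H$ kills. For $F=e_2\otimes\Omega$ one finds
\[
HF=\Big(\Res_{u=v}\Lambda(u)\Big)F+\text{const}\cdot B(v)\Omega ,
\]
where $\Lambda$ is the usual Bethe eigenvalue. This vector is an eigenvector of
the enlarged chain for every generic $v$. The Bethe equation says that it
belongs to the original chain.

\section{Nested Bethe ansatz\label{sec:NBA}}

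\subsection{One step of the construction}

Let $D$ be an open chain on a finite dimensional space $W$, with vacuum space
$W^0$. Given $v_1,\dots,v_M$, put
$Q(u)=\prod_j\sh{u-v_j}\sh{u+v_j+\rho_1}$. On $V'^{\,\otimes M}\otimes W^0$
define
\begin{align}
\cD_0(u)&=R_{01}(u+v_1+\rho_1)\cdots R_{0M}(u+v_M+\rho_1)\,\wh D_0(u)\,
R_{M0}(u-v_M)\cdots R_{10}(u-v_1),\nonumber\\
\tau(u)&=\alpha_1(u)\,\frac{Q(u-\eta_1)}{Q(u)}\,A(u)
+\str_0\big(K_0^{+\prime}(u)\,\cD_0(u)\big).\label{eq:tau}
\end{align}
The operator $B_1(v_1)\cdots B_M(v_M)$ maps $V'^{\,\otimes M}\otimes W$ to
$e_1^{\otimes M}\otimes W$, which we identify with $W$.

\begin{theorem}\label{th:step}
Suppose that each $v_j$ is a simple zero of $Q$, that $D$ is regular at $v_j$,
that $\alpha_1(v_j)\ne0$, and that
$\sh{v_j-v_l-\eta_1}\sh{v_j+v_l+\rho_0}\neq0$ for $l\ne j$. Let
$F\in V'^{\,\otimes M}\otimes W^0$ satisfy $\tau(u)F=\Gamma(u)F$, with $\Gamma$
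regular at $v_1,\dots,v_M$. Then $\Phi=B_1(v_1)\cdots B_M(v_M)F$ satisfies
$t(u)\Phi=\Gamma(u)\Phi$.
\end{theorem}

\prf
\emph{The eigenvector.} On $\cM^{\otimes M}\otimes W$ consider
\[
D^\sharp(u)=L_1(u+v_1+\rho_1)\cdots L_M(u+v_M+\rho_1)\,D(u)\,
\wt L_M(u-v_M)\cdots\wt L_1(u-v_1),
\]
where the subscripts label the new sites. Since
$\wt L(u-v)=L(-u-\rho_0+v+\rho_1)^{-1}$, this is an open chain. So its transfer
matrices $t^\sharp(u)$ commute, by (\ref{eq:comm}).

Let $U_j$ be the subspace in which site $j$ has degree $0$. By lemma
\ref{lem:M}(ii) it is invariant, and on it $L_j$ and $\wt L_j$ drop out. By
(i), $t^\sharp$ is therefore regular at $v_j$ on $U_j$. Moreover
$\bigcap_jU_j=W$, and $t^\sharp=t$ there.

The quotient by $\sum_jU_j$ is the chain with new sites $\cM/\cM_0$. By (iii),
$\cM_1$ lies in the vacuum space of $\cM/\cM_0$. Lemma \ref{lem:site} and (iii)
show that on $\cM_1^{\otimes M}\otimes W^0$ the quotient chain has first entry
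\[
\prod_jf(-u-v_j-\rho_1)f(v_j-u)\;A(u)=\frac{Q(u-\eta)}{Q(u)}\,A(u)
\]
and reduction $\cD(u)$. By (\ref{eq:split}), $t^\sharp(u)F\equiv\tau(u)F$
modulo $\sum_jU_j$. Lemma \ref{lem:res} now shows that $\Psi=H_M\cdots H_1F$
lies in $W$ and that $t(u)\Psi=\Gamma(u)\Psi$.

\medskip\noindent
\emph{Its form.} We claim that the component of $H_M\cdots H_1$ from
$\cM_1^{\otimes M}\otimes W$ to $W$ is
\begin{equation}\label{eq:comp}
\prod_j\frac{\sh\eta\,\alpha_1(v_j)}{q}\ \prod_{j<l}
f(v_j-v_l)f(-v_j-v_l-\rho_1)\ \ B_1(v_1)\cdots B_M(v_M).
\end{equation}
The scalar factor is nonzero by hypothesis, so this will finish the proof.

Each term of $t^\sharp$ contains one block of $D$, and its other factors
preserve the total degree. So each $H_j$ lowers the sum of the degrees of the
sites by at most $1$. To go from $M$ to $0$, each must lower it by exactly $1$.
A site of degree $0$ keeps degree $0$, and $H_l$ kills $U_l$. So just before
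$H_j$ acts, the sites $j,\dots,M$ must have positive degree, while the sum of
all degrees is $M-j+1$. The only sequence of degrees that contributes is
\[
(1,1,\dots,1)\to(0,1,\dots,1)\to\dots\to(0,0,\dots,0).
\]

We compute the first arrow. Write $D^\sharp=L_1X\wt L_1$, where $X$ is the chain
with the sites $2,\dots,M$. It is regular at $v_1$. Site $1$ is lowered either
by $\wt L_1$ or by $L_1$. By (iii), these two terms of $t^\sharp(u)$ add up to
\[
X^{1\bullet}_1(u)\,\Big\{q^{-1}g^+(u-v_1)\,\kappa_1^+(u)
+g^-(u+v_1+\rho_1)\,\str_0\big(K^{+\prime}_0(u)P_{01}R_{10}(u-v_1)\big)\Big\},
\]
where site $1$ now serves as the auxiliary space of $X$. By (\ref{eq:psi}), the
residue of the brace at $u=v_1$ is the scalar $\sh\eta\,q^{-1}\alpha_1(v_1)$.

We need the part of $X^{1\bullet}$ that leaves the sites $2,\dots,M$ in degree
$1$. The outer factor $\wt L_2$ has its auxiliary input in $V'$, and $L_2$ has
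auxiliary output $e_1$. Neither can lower the degree of site $2$, so both must
preserve it. They then act as a corner and as the scalar
$f(-v_1-v_2-\rho_1)$, and the matrix between them again enters through its
$1\bullet$ block. Repeating this for the sites $3,\dots,M$, we find that the
first arrow is
\[
\frac{\sh\eta\,\alpha_1(v_1)}{q}\prod_{l>1}f(-v_1-v_l-\rho_1)\ \
B_1(v_1)\,R_{M1}(v_1-v_M)\cdots R_{21}(v_1-v_2).
\]
Site $1$ has now dropped out. By induction on $M$, the other arrows give
(\ref{eq:comp}) for the roots $v_2,\dots,v_M$. Finally, (\ref{eq:BB}) gives
\[
B_2(v_2)\cdots B_M(v_M)\,B_1(v_1)\,R_{M1}\cdots R_{21}
=\prod_{l>1}f(v_1-v_l)\ B_1(v_1)\cdots B_M(v_M),
\]
which proves (\ref{eq:comp}).
\finprf

\subsection{General step}

We return to the physical chain of section \ref{sec:phys}. Choose Bethe roots
$v_{kj}$, for $1\le k<N$ and $1\le j\le M_k$, and put $M_0=M_N=0$ and
\[
Q_k(u)=\prod_{j=1}^{M_k}\sh{u-v_{kj}}\sh{u+v_{kj}+\rho_k}.
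\]
Attach to each root a copy $a_{kj}$ of $V$. The matrix of level $k$ is
\begin{equation}\label{eq:Dk}
\cD^{(k)}_0(u)=\overrightarrow{\prod_j}R_{0,a_{k-1,j}}(u+v_{k-1,j}+\rho_{k-1})
\ D^{(k)}_0(u)\ \overleftarrow{\prod_j}R_{a_{k-1,j},0}(u-v_{k-1,j}).
\end{equation}
By lemma \ref{lem:hw} and unitarity, it is an open chain with auxiliary space
$V_k$ on $\cH_k=V_k^{\otimes M_{k-1}}\otimes W_k$. Let $t^{(k)}$ be its transfer
matrix and $\cB^{(k)}$ its block from $V_{k+1}$ to $e_k$. Thus $t^{(1)}=t$.

The subspace $e_k^{\otimes M_{k-1}}\otimes W_{k+1}$ lies in the vacuum space of
this chain. The $R$-matrices act as $f_k$ on $e_k\otimes e_k$, and their corners
are the identity on $V_{k+1}\otimes e_k$. So lemma \ref{lem:site} shows that, on
this subspace,
\begin{equation}\label{eq:freeze}
\text{the first entry of $\cD^{(k)}$ is }\
\frac{Q_{k-1}(u+\eta_k)}{Q_{k-1}(u)}\,A^{(k)}(u),\qquad
\wh{\cD^{(k)}}=D^{(k+1)} .
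\end{equation}

The nested Bethe vectors $\Phi_k\in\cH_k$ are defined by
$\Phi_N=e_N^{\otimes M_{N-1}}\otimes\Omega$ and
\begin{equation}\label{eq:rec}
\Phi_k=\cB^{(k)}_{a_{k1}}(v_{k1})\cdots\cB^{(k)}_{a_{kM_k}}(v_{kM_k})\,
\big(e_k^{\otimes M_{k-1}}\otimes\Phi_{k+1}\big).
\end{equation}
The spaces $a_{kj}$ end in the state $e_k$ and are dropped.

\subsection{Eigenvalues and Bethe equations}

By (\ref{eq:alpha}) and lemma \ref{lem:hw}, the function $Z_k=\alpha_kA^{(k)}$
is
\[
Z_k(u)=s_k\,\frac{\sh{2u}\sh{2u+\rho_N}}{\sh{2u+\rho_{k-1}}\sh{2u+\rho_k}}\
b_k^+(u)\,b_k^-(u)\,\lambda_k(u)\,\lambda_k'(-u).
\]
Put
\begin{equation}\label{eq:Lambda}
\Lambda_k(u)=Z_k(u)\,\frac{Q_{k-1}(u+\eta_k)}{Q_{k-1}(u)}\,
\frac{Q_k(u-\eta_k)}{Q_k(u)} .
\end{equation}
We call the roots \emph{admissible} if the following holds at each point
$u=v_{kj}$:
\begin{enumerate}
\item[(a)] $D^{(k)}$ and the $Z_l$ with $l\ge k$ are regular, and
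$\alpha_k\ne0$;
\item[(b)] $Q_k$ has a simple zero, and $Q_l\neq0$ for $l=k-1$ and for $l>k$;
\item[(c)] no factor of $Q_k(u-\eta_k)$ coming from another root vanishes.
\end{enumerate}
These are the usual conditions that no denominator of the nested Bethe ansatz
vanishes. They are implicit in \cite{BR}.

\begin{theorem}\label{th:main}
Let $K^\pm$ be any of the diagonal boundary matrices (\ref{eq:K}). Suppose that
the roots are admissible, and that at each $u=v_{kj}$ they satisfy the Bethe
equation
\begin{equation}\label{eq:BE}
Z_k(u)\,\frac{Q_{k-1}(u+\eta_k)}{Q_{k-1}(u)}\,Q_k(u-\eta_k)
+Z_{k+1}(u)\,Q_k(u+\eta_{k+1})\,\frac{Q_{k+1}(u-\eta_{k+1})}{Q_{k+1}(u)}=0 .
\end{equation}
Then the Bethe vector $\Phi_1\in W$ satisfies
\[
t(u)\,\Phi_1=\big(\Lambda_1(u)+\dots+\Lambda_N(u)\big)\,\Phi_1 .
\]
\end{theorem}

\prf
Put $\Gamma_k=\Lambda_k+\dots+\Lambda_N$. We show that
$t^{(k)}\Phi_k=\Gamma_k\Phi_k$, by descending induction on $k$. For $k=N$ the
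auxiliary space has dimension one, and the claim is the first half of
(\ref{eq:freeze}).

For $k<N$, apply theorem \ref{th:step} to the chain $\cD^{(k)}$, the roots
$v_{kj}$ and the vector $F=e_k^{\otimes M_{k-1}}\otimes\Phi_{k+1}$. By
(\ref{eq:freeze}), the operator (\ref{eq:tau}) acts on $F$ as
$\Lambda_k+t^{(k+1)}$. So $\tau F=\Gamma_kF$. Among the terms of $\Gamma_k$,
only $\Lambda_k$ and $\Lambda_{k+1}$ can have a pole at $v_{kj}$. This pole is
simple, and (\ref{eq:BE}) says that the two residues cancel. The other
hypotheses of theorem \ref{th:step} follow from admissibility.
\finprf

\begin{rmk}\rm
At the levels $k>a_+$ the function $h_+$ is an overall scalar factor of $K^+$.
It may be replaced by $1$ in (a) and in (\ref{eq:BE}) at those levels, so its
zeros need not be avoided there.
\end{rmk}

\section{Bethe vectors\label{sec:BV}}

\subsection{Supertrace formula}

Extend the matrices (\ref{eq:Dk}) by zero from $V_k$ to $V$.

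\begin{theorem}\label{th:trace}
For admissible roots, whether or not they satisfy the Bethe equations,
\begin{equation}\label{eq:trace}
\Phi_1=\pm\,\str\Big(\overrightarrow{\prod_{k}}\ \overrightarrow{\prod_{j}}\
\cD^{(k)}_{a_{kj}}(v_{kj})\ \cdot\ \bigotimes_{k,j}(E_{k+1,k})_{a_{kj}}\Big)\,
\Omega .
\end{equation}
The supertrace is over all the spaces $a_{kj}$, and the sign depends only on the
parities and the $M_k$.
\end{theorem}

\prf
Up to such a sign, the right side is computed as follows. Start with each
$a_{kj}$ in the state $e_{k+1}$, apply the ordered product, and take the
component in which each $a_{kj}$ is in the state $e_k$.

The space $a_{kj}$ is first acted on by the factors of level $k+1$, which keep
it in $V_{k+1}$. It is then acted on by $\cD^{(k)}_{a_{kj}}$, and by nothing
afterwards. So only the block $\cB^{(k)}$ of this factor contributes. When level
$k$ begins to act, the spaces $a_{k-1,j}$ are still in the state $e_k$. This is
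the recursion (\ref{eq:rec}).
\finprf

\subsection{Comparison with Belliard and Ragoucy}

In the notation of \cite{BR}, one has $\hbar=-\eta$ for the Yangian. For the
quantum affine algebra, $q=e^\eta$ and the multiplicative spectral parameter is
$e^u$. The Bethe roots of \cite{BR} correspond to $v_{kj}+\rho_k/2$, with the
arguments of the $R$-matrices fixed as in the recursion of
\cite[Section 6]{BR}. The $R$-matrices are normalized differently, which only
rescales the vector.

The recursion of \cite{BR} keeps the auxiliary spaces of all earlier levels. By
(\ref{eq:freeze}), each of these becomes inert after one further step, so that
recursion gives the vector (\ref{eq:rec}). Likewise, the supertrace formula of
\cite[Theorem 7.1]{BR} contains additional $R$-matrices between a level $k$ and
a level $l\le k-2$, with the former space projected on $V_k$. They meet $a_{lj}$
in the state $e_{l+1}\notin V_k$ and act as scalars. That formula is therefore
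(\ref{eq:trace}).

For $a_+\le1$, theorems \ref{th:main} and \ref{th:trace} thus give the
eigenvalues, Bethe equations and Bethe vectors of \cite{BR}. For $a_+\ge2$ they
prove the conjecture of \cite[Remark 7.1]{BR}.

\section{Conclusion}

We have derived the nested Bethe ansatz for open $gl(m|n)$ chains from the
commutativity of transfer matrices, for rational and trigonometric $R$-matrices
and all diagonal boundaries. Beyond commutativity, the matrix $K^+$ enters only
through the scalars $\alpha_k$. This is why the size of its blocks plays no
role. As in \cite{BR}, we do not address whether a given Bethe vector is
nonzero, nor whether the Bethe vectors are complete.

Lemma \ref{lem:res} does not depend on the type of the $R$-matrix. It would be
natural to try it on orthogonal and symplectic chains, where the exchange
relations are harder to handle.

\end{document}
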